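\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.4cm]{geometry}

\title{Bulk-boundary correspondence for interacting \\ topological insulators in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{coro}{Corollary}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
For independent electrons, a non-vanishing Chern number forces the boundary spectrum to cover the bulk gap. This paper proves the many-body version in every dimension, for strong as well as weak invariants, and for arbitrary charge conserving interactions of finite range. If two insulators differ in a (non-linear) Hall coefficient involving the direction normal to an interface, then the excitation spectrum of every ground state of every interface Hamiltonian is the whole half-line. No coupling has to be small and the ground states may be degenerate. For periodic band insulators the criterion is also necessary, up to adding trivial bands. The proof turns any spectral gap into a state that is tracial on the slow observables, and shows that such states obey a Chern-Simons law with a constant coefficient. In even dimension, a sum rule moreover identifies the anomaly of the boundary with the bulk invariant.
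\end{abstract}

\section{Overview}

Laughlin's flux insertion \cite{Lau} measures the Hall conductance, and Halperin \cite{Hal} observed that it also forces the existence of edge states. Carey and Schulz-Baldes \cite{CS} found what replaces the flux in higher even dimension: inserting a non-abelian monopole produces a spectral flow equal to the strong invariant. The boundary states associated to this and to the weak invariants are described by the bulk-boundary correspondence \cite{KRS,PS}. All of this is one-particle theory. The question addressed here is whether the boundary states survive interactions. It is a real question, because for some other invariants they do not. The surface of a three-dimensional $\ZM_2$-insulator is expected to admit a symmetric gapped state with topological order \cite{WPS}.

\vspace{.15cm}

The earlier results closest to this work are the following. In two dimensions, Antinucci, Mastropietro and Porta \cite{AMP} analyzed the edge transport at weak coupling. Kapustin and Sopenko \cite{KS1} showed that a non-vanishing Hall conductance excludes a gapped edge. They also constructed Hall invariants in all even dimensions \cite{KS2}, see also \cite{AKY}. These invariants are locally computable and hence obstruct a gapped interface. In these works `gapped' means that the GNS Hamiltonian has a {\em simple} ground state followed by a gap. This leaves open flat boundary bands, as well as gaps at higher energy. Flatness was excluded in two dimensions for Hamiltonians made of commuting projections \cite{KF,ZLB}.

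\vspace{.15cm}

It is shown below that an interface between insulators with different Hall coefficients has no spectral gap anywhere. This covers, for example, the surfaces of three-dimensional Chern insulators, the boundaries of four-dimensional quantum Hall systems and periodic fractional Hall states, all with arbitrarily strong and disordered boundary interactions.

\subsection{Review of the correspondence for independent electrons}

Let $h$ be a covariant tight-binding Hamiltonian on $\ell^2(\ZM^d,\CM^n)$ with a gap at the Fermi level $0$, and let $P=\chi(h<0)$. To every subset $J\subset\{1,\ldots,d\}$ of even cardinality is associated a Chern number $\Ch_J(P)$ \cite{PS}. For $J=\{1,\ldots,d\}$ this is the strong invariant, which equals a Fredholm index \cite{PLB,PS} and thus the spectral flow of a monopole insertion \cite{CS}. The others are the weak invariants. Two facts from \cite{PS} are relevant here. First, by the generalized Streda formulas, $\Ch_J(P)$ is a derivative of order $|J|/2$ of the particle density w.r.t. magnetic fields. Second, if $\Ch_J(P)\not=0$ and $i\in J$, the spectrum of $h$ on a half-space with normal direction $i$ covers the gap. The first fact suggests a definition that makes sense with interactions. The second is the statement to be generalized.

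\subsection{Generalization to interacting systems}

Consider spins or fermions on $\ZM^d$ with a conserved charge. Let $|J|=2j\geq 2$, switch on $j$ weak magnetic fields in complementary coordinate planes of $J$, and measure the charge density to first order in each field. On large scales this defines the Hall coefficient $\sigma_J$. The main results are:
\begin{itemize}
\item[{\rm (i)}] The strong coefficient exists for every gapped ground state in even dimension, and all $\sigma_J$ exist for periodic ones (Theorem~\ref{theo-CS}). For independent fermions, $(2\pi)^j\sigma_J=\pm\Ch_J(P)$ (Proposition~\ref{prop-Free}).
\item[{\rm (ii)}] If two insulators satisfy $\sigma_J^+\not=\sigma_J^-$ and $i\in J$, then for any interface with normal direction $i$ and any of its ground states, the neutral excitations have spectrum $[0,\infty)$ (Theorem~\ref{theo-Main}).
\item[{\rm (iii)}] For periodic band insulators, interactions can open a gap in the interface spectrum only when this is already possible without them, after adding trivial bands (Corollary~\ref{coro-Band}).
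\end{itemize}
Item (ii) is the central one. Its proof rests on the notion of a {\em flat} state, namely a state that is tracial on all neutral observables with small energy transfer. A gapped ground state is flat, and so is a flat band at infinite temperature. It turns out that the response of any flat state to slow gauge fields is local, and then gauge invariance prevents the Hall coefficients from jumping across an interface. On the other hand, a spectral gap at any energy allows one to produce a flat ground state by maximizing the entropy. The locality proof adapts quasi-adiabatic continuation \cite{HW} and the many-body adiabatic theorems \cite{BDF,Teu}. That gauge invariance and locality should lead to a Chern-Simons law is an old idea, see Fr\"ohlich's review \cite{Fro}.

\subsection{Anomaly matching in even dimension}

For even $d$ there is also a boundary quantity that equals the bulk invariant. Theorem~\ref{theo-Sum} expresses $\sigma^+-\sigma^-$, at every large scale, through the response of the boundary current to fields of which at least one vanishes where the current is measured. The boundary may be in any state. This is a lattice form of anomaly inflow \cite{CH}, with a consequence in the spirit of \cite{CG}: any scaling limit of the boundary response has the anomaly dictated by the bulk. With no bulk, one obtains a Nielsen-Ninomiya theorem \cite{NN} for interacting systems. A different no-go theorem for interacting chiral fermions is given in \cite{FX}.

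\subsection{Organization of the paper and omissions}

Section~\ref{sec-Resp} introduces the response functions and Section~\ref{sec-Flat} studies them in flat states. Sections~\ref{sec-Spec} and \ref{sec-Anom} treat the spectrum and the anomaly of an interface. The Appendix makes the link to Chern numbers.

\vspace{.15cm}

Nothing is claimed on the spectral type, on bulks having only a mobility gap, or on invariants that are not tied to a continuous symmetry. Quantization of $\sigma_J$ is neither proved nor needed, and the comparison with the invariants of \cite{KS2} is not carried out. Non-abelian symmetries are included by taking as charge any of their generators.

\section{Response to external gauge fields}
\label{sec-Resp}

\subsection{General set-up}
\label{sec-Setup}

Let $d\geq 2$. Every site of $\ZM^d$ carries either the Hilbert space $\CM^n$ or $n$ fermionic modes. The quasi-local C$^*$-algebra is denoted by $\Aa$, and its part over $X\subset\ZM^d$ by $\Aa_X$. The charges $q_x\in\Aa_{\{x\}}$ are the translates of one even selfadjoint operator. An observable is {\em neutral} if it is even and commutes with the total charge. An {\em interaction} $H=(h_X)$ is a family of neutral selfadjoint $h_X\in\Aa_X$ with $\|h_X\|\leq M$, vanishing for ${\rm diam}(X)>r_0$. A chemical potential is part of $H$. For fixed $M$ and $r_0$, the {\em pairs} $(H,\omega)$ of an interaction and a state form a compact metrizable space w.r.t. termwise and weak-$*$ convergence. All limits of pairs are meant in this sense.

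\vspace{.15cm}

Let $\tau_t$ be the dynamics of $H$. For $x\in\RM^d$ let $E_{x,r}$ be the trace preserving conditional expectation onto the ball of radius $r$ around $x$, and set
$$
\|A\|_{N,x}\;=\;\|A\|\,+\,\sup_{r\geq 0}\,(1+r)^N\|A-E_{x,r}(A)\|\;.
$$
By the Lieb-Robinson bound \cite{NSY}, $\tau_t(A)$ depends continuously on $H$. Moreover, for even $A$ and $B$,
\begin{equation}
\label{eq-LR}
\|\tau_t(A)\|_{N,x}\leq C_N(1+|t|)^N\|A\|_{N,x}\;,
\qquad
\|[A,B]\|_{N,x}\leq \frac{C_N\|A\|_{2N,x}\|B\|_{2N,x'}}{(1+|x-x'|)^{N}}\;.
\end{equation}
For a Schwartz function $f$ put $\hat f(E)=\int f(t)e^{\imath Et}\dd t$ and $\tau_f(A)=\int f(t)\tau_t(A)\dd t$. A state $\omega$ is a ground state if and only if
\begin{equation}
\label{eq-Face}
\omega\big(\tau_f(A)^*\tau_f(A)\big)\;=\;0
\end{equation}
for all $A$ and all $f$ with $\supp(\hat f)\subset(-\infty,0)$ \cite{BR}. Its GNS representation then carries a Hamiltonian $H_\omega\geq 0$, and $\tau_f(A)\Omega=\hat f(H_\omega)A\Omega$ for the cyclic vector $\Omega$. The ground state is {\em gapped} if $0$ is a simple isolated eigenvalue of $H_\omega$. Let $\Hh^0_\omega$ be the closure of $\{A\Omega:A\mbox{ neutral}\}$. The {\em neutral spectrum} $\Sigma(\omega)$ is the spectrum of $H_\omega$ on $\Hh^0_\omega$.

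\vspace{.15cm}

For an open interval $\Delta\subset(0,\infty)$, let $\Ff(H,\Delta)$ be the set of ground states with $\Sigma(\omega)\cap\Delta=\emptyset$. This amounts to imposing \eqref{eq-Face} also for neutral $A$ and $\supp(\hat f)\subset\Delta$. Hence $\Ff(H,\Delta)$ is a closed face of the state space, and the relation $\omega\in\Ff(H,\Delta)$ passes to limits of pairs.

\vspace{.15cm}

For $g>0$, a pair $(H,\omega)$ is called {\em $g$-flat} if
\begin{equation}
\label{eq-Flat}
\omega\big([\tau_f(A),B]\big)\;=\;0\qquad\mbox{for }A\mbox{ neutral},\;\;B\in\Aa,\;\;\supp(\hat f)\subset(-g,g)\;.
\end{equation}
A ground state with gap $g$ is $g$-flat, since $\Omega$ is then an eigenvector of $\tau_f(A)$ and of its adjoint.

\subsection{The Kubo response}

Points of space-time are written $y=(t,x)\in\RM^{1+d}$. For a continuous form or function $b$, let $\|b\|_*$ be the sum over all unit lattice cubes of $\RM^{1+d}$ of the supremum of $|b|$ on the cube. A real $1$-form $b$ with $\|b\|_*<\infty$ and time component $b_t$ is coupled to $H$ by adding
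$$
V_b(t)\,=\,\sum_X\big(e^{\imath\theta_X}h_Xe^{-\imath\theta_X}-h_X\big)-\sum_x b_t(t,x)q_x\;,
\qquad
\theta_X\,=\,\sum_{x\in X}q_x\int_{[x_X,x]}b(t,\cdot)\;.
$$
Here $x_X$ is the lexicographically first point of $X$ and the integral is along the straight segment. For operator-valued functions of time, a tilde denotes the interaction picture, $\tilde V(t)=\tau_t(V(t))$. Let $U_b(t)\in\Aa$ solve $\imath\partial_tU_b=\tilde V_bU_b$ with $U_b(-\infty)=\one$.

\vspace{.15cm}

Given $1$-forms $b_0,\ldots,b_j$, set $b'=\sum_{m\geq 1}\eps_mb_m$ and $b=\eps_0b_0+b'$. The response operator is
$$
R(b_0,\ldots,b_j)\;=\;-\imath\;\partial_{\eps_0}\cdots\partial_{\eps_j}\;U_{b'}(\infty)^*\,U_b(\infty)\,\big|_{\eps=0}\;.
$$
For $I\subset\{0,\ldots,j\}$ let $V_I$ be the coefficient of $\eps_I=\prod_{m\in I}\eps_m$ in $V_b$. The Dyson series gives
\begin{equation}
\label{eq-Kubo}
R\;=\;-\sum\,\imath^l\int_{t_0>\ldots>t_l}\big[\tilde V_{I_l}(t_l),\ldots[\tilde V_{I_1}(t_1),\tilde V_{I_0}(t_0)]\ldots\big]\;\dd t_0\cdots\dd t_l\;,
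\end{equation}
where the sum runs over the ordered partitions $(I_0,\ldots,I_l)$ of $\{0,\ldots,j\}$ with $0\in I_0$. Thus $\omega(R)$ is the usual $j$th order Kubo response of the current, smeared with $b_0$, to the fields $b_1,\ldots,b_j$. For $b_0=\varphi\,\dd t$ the charge density is measured.

\vspace{.15cm}

A test form is smooth and compactly supported. Its pull-back under $z\mapsto (z-y)/L$, $L\geq 1$, is denoted by $a^{y,L}$. For a tuple $a=(a_0,\ldots,a_j)$ the notation applies to each entry.

\begin{proposi}
\label{prop-R}
The operator $R$ is multilinear and has the following properties.
\begin{itemize}
\item[{\rm (i)}] $\|R(b_0,\ldots,b_j)\|\leq C\prod_m\|b_m\|_*$.
\item[{\rm (ii)}] $R$ vanishes if one of its arguments is $\dd\lambda$ with $\lambda$ of class $C^1$ and $\|\lambda\|_*+\|\dd\lambda\|_*<\infty$.
\item[{\rm (iii)}] For test forms, $R$ depends norm-continuously on $H$.
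\item[{\rm (iv)}] There is a constant $v$ such that for test forms $a$ supported in $|t|\leq 1$, the operator $R(a^{0,L})$ is, up to $\Oo(L^{-\infty})$, supported within distance $vL$ of the spatial support of $a_0^{0,L}$, and determined by the interaction and the forms in this region.
\end{itemize}
\end{proposi}

\noindent {\bf Proof.} Item (i) follows from \eqref{eq-Kubo} and $\int\|V_I\|\dd t\leq C\prod_{m\in I}\|b_m\|_*$. Items (iii) and (iv) follow by applying the Lieb-Robinson bound to \eqref{eq-Kubo}. For (ii), set $Q=\sum_x\lambda(t,x)q_x$. As the $h_X$ are neutral,
$$
H+V_{b+\dd\lambda}\;=\;e^{\imath Q}(H+V_b)e^{-\imath Q}-\partial_tQ\;,
$$
where $e^{\imath Q}He^{-\imath Q}-H$ is a convergent sum. Hence $U_{b+\dd\lambda}(t)=\tau_t(e^{\imath Q})U_b(t)$, and $Q$ vanishes for $t\to\pm\infty$.
\hfill $\Box$

\section{Hall coefficients of flat states}
\label{sec-Flat}

In this section $(H,\omega)$ is $g$-flat and $j\geq 1$. Constants may depend on $g$, $M$, $r_0$, the on-site data and the test forms, but not otherwise on the pair, nor on positions and scales.

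\subsection{Locality of the response}

Set $\nu=g/(2j+4)$. Fix a real Schwartz function $p$ with $\hat p=1$ near $0$ and $\supp(\hat p)\subset[-\nu,\nu]$. With convolution in the time variable, let
$$
\Gamma(b_0,\ldots,b_j)\;=\;\omega\big(R(p*b_0,\ldots,p*b_j)\big)\;.
$$
As convolution commutes with $\dd$, also $\Gamma$ vanishes on exact arguments. All higher moments of $p$ vanish, so that $\|p*a^{y,L}-a^{y,L}\|_*=\Oo(L^{-\infty})$ for test forms. By Proposition~\ref{prop-R}(i), therefore
\begin{equation}
\label{eq-Filter}
\omega\big(R(a^{y,L})\big)\;=\;\Gamma(a^{y,L})\,+\,\Oo(L^{-\infty})\;.
\end{equation}

\begin{proposi}
\label{prop-Local}
Let $b_m$ be supported in the cube of side $2$ centered at $y_m=(t_m,x_m)$. Then for every $N$
$$
|\Gamma(b_0,\ldots,b_j)|\;\leq\;C_N\,\big(1+\max_{l,m}|y_l-y_m|\big)^{-N}\prod_m\sup|b_m|\;.
$$
\end{proposi}

\noindent {\bf Proof.} Assume $\sup|b_m|\leq 1$, and form $V=\sum_{I\neq\emptyset}\eps_IV_I$ from the fields $p*b_m$. Only multilinear terms matter, so we calculate modulo $\eps_m^2=0$. Call a continuous function $B(t)$ with neutral selfadjoint values {\em $I$-local} if its Fourier transform is supported in $[-|I|\nu,|I|\nu]$ and
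$$
\|B(t)\|_{N,x_m}\;\leq\;C_N\big(1+\max_{l\in I}|(t,x_m)-y_l|\big)^{-N}\qquad\mbox{for all }N\mbox{ and }m\in I\;.
$$
Then $V_I$ is $I$-local. By \eqref{eq-LR} there are two ways to produce further such functions. If $B$ is $I$-local and $B'$ is $I'$-local with $I\cap I'=\emptyset$, then $\imath[B,B']$ is $(I\cup I')$-local. If $w$ is real, bounded and rapidly decaying, then $\int w(s)\tau_{-s}(B(t-s))\dd s$ is $I$-local, and in the interaction picture this function is $w*\tilde B$.

For $S=\sum_{I\neq\emptyset}\eps_IS_I$, still to be chosen, the unitary $W=e^{\imath\tilde S}U$ solves $\imath\partial_tW=\tilde DW$ with
$$
\tilde D\;=\;\sum_{l\geq 0}\frac{(\imath\,\ad\,\tilde S)^l}{l!}\,\tilde V\;-\;\sum_{l\geq 0}\frac{(\imath\,\ad\,\tilde S)^l}{(l+1)!}\,\partial_t\tilde S\;.
$$
The coefficient of $\eps_I$ is $\tilde D_I=\tilde B_I-\partial_t\tilde S_I$. Here $\tilde B_I$ is $\tilde V_I$ plus a combination of iterated commutators of terms $\tilde V_{I'}$, $\tilde S_{I'}$, $\partial_t\tilde S_{I'}$ whose index sets form a partition of $I$ into proper subsets. Let $w(s)=\chi(s>0)-\int_{-\infty}^sp$, which decays rapidly, and define recursively $\tilde S_I=w*\tilde B_I$. Then
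$$
\partial_t\tilde S_I\;=\;\tilde B_I-p*\tilde B_I\;,\qquad \tilde D_I\;=\;p*\tilde B_I\;.
$$
By induction on $|I|$, the functions $B_I$, $S_I$ and $D_I$ are $I$-local. In particular, $W(-\infty)=\one$ and $W(\infty)=U(\infty)$.

Now write $B_I(s)=\int\check B_I(\mu)e^{\imath\mu s}\dd\mu$ with $|\mu|\leq(j+1)\nu$. Then
$$
\tilde D_I(t)\;=\;\int\tau_{f_\mu}\big(\check B_I(\mu)\big)\,\dd\mu\;,\qquad f_\mu(s)=p(t-s)e^{\imath\mu s}\;,
$$
and $\supp(\hat f_\mu)\subset[-\frac g2,\frac g2]$. By \eqref{eq-Flat}, $\tilde D_I(t)$ lies in the centralizer $\{X:\omega([X,B])=0\;\forall\,B\}$ of $\omega$. This is a C$^*$-algebra, so it also contains the coefficients of $W(t)$. Let $W'$ be $W$ at $\eps_0=0$. Duhamel's formula shows that $R$ is the coefficient of $\eps_1\cdots\eps_j$ in $-\int W'^*(\partial_{\eps_0}\tilde D)W'\,\dd t$. Under $\omega$ the factors $W'^*$ and $W'$ cancel, so that
$$
\Gamma(b_0,\ldots,b_j)\;=\;-\int\omega\big(\tilde D_{\{0,\ldots,j\}}(t)\big)\,\dd t\;.
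$$
The claim follows because $D_{\{0,\ldots,j\}}$ is $\{0,\ldots,j\}$-local.
\hfill $\Box$

\subsection{The Chern-Simons law}

Let $J=\{i_1<\ldots<i_{2j}\}\subset\{1,\ldots,d\}$. Fix a test function $\varphi$ on $\RM^{1+d}$ of unit integral, and a test function $\zeta(t,x)=\zeta_1(t)\zeta_2(x)$ equal to $1$ near $\supp(\varphi)$. Set
\begin{equation}
\label{eq-Test}
a_0=\varphi\,\dd t\;,\qquad a_m=\zeta\,x_{i_{2m-1}}\dd x_{i_{2m}}\;,\qquad
\sigma_J(x,L)\;=\;L^{2j-d}\,\omega\big(R(a^{(0,x),L})\big)\;.
\end{equation}
Note that $a_0\wedge\dd a_1\wedge\ldots\wedge\dd a_j=\varphi\,e_J$ with $e_J=\dd t\wedge\dd x_{i_1}\wedge\ldots\wedge\dd x_{i_{2j}}$. The number $\sigma_J(x,L)$ is defined for every pair, and depends continuously on it by Proposition~\ref{prop-R}(iii). The pair has {\em Hall coefficient} $\sigma_J$ if $\sigma_J(x,L)\to\sigma_J$ for $L\to\infty$, uniformly in $x\in\ZM^d$. This property passes to limits of translates of the pair. For $J=\{1,\ldots,d\}$ we write $\sigma$ for $\sigma_J$.

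\begin{theo}
\label{theo-CS}
Let $(H,\omega)$ be $g$-flat.
\begin{itemize}
\item[{\rm (i)}] Let ${\bf M}_n$ be an invariant mean over the vectors $n\in\ZM^d$ with $n_i=0$ for all $i\in J$. There is a number $\bar\sigma_J$, independent of $x$, such that $|{\bf M}_n\,\sigma_J(x+n,L)-\bar\sigma_J|\leq C/L$.
\item[{\rm (ii)}] If $J=\{1,\ldots,d\}$ or if the pair is periodic, then $|\sigma_J(x,L)-\bar\sigma_J|\leq C/L$, where $C$ may depend on the period. In particular, the Hall coefficient exists.
\item[{\rm (iii)}] If $d=2j$, then for all test forms
$$
\omega\big(R(a^{y,L})\big)\;=\;\sigma\int a_0\wedge\dd a_1\wedge\ldots\wedge\dd a_j\;+\;\Oo(L^{-1})\;.
$$
\end{itemize}
\end{theo}

\noindent {\bf Proof.} All error terms below are uniform in $y\in\RM^{1+d}$.

{\em Step 1: the leading term.} Let $\rho_z$, $z\in\ZM^{1+d}$, be a smooth partition of unity by translates of one function supported in the cube of side $2$. Decomposing all arguments and using Proposition~\ref{prop-Local}, one extends $\Gamma$ to compactly supported $b_0$ and polynomially bounded $b_1,\ldots,b_j$, with
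\begin{equation}
\label{eq-Weight}
|\Gamma(\rho_zb_0,b_1,\ldots,b_j)|\;\leq\;C_N\,\sup|\rho_zb_0|\,\prod_{m\geq 1}\sup_{z'}\frac{|b_m(z')|}{(1+|z'-z|)^N}\;.
\end{equation}
The extension vanishes if some $b_m$, $m\geq 1$, is $\dd\lambda$ with polynomially bounded $\lambda$ and $\dd\lambda$, as one sees from $\dd\lambda=\sum_z\dd(\rho_z\lambda)$. Hence $b_m$ can be replaced by the potential of $F_m=\dd b_m$ in the radial gauge at $z$,
$$
A^z_{F_m}(z')\;=\;\int_0^1s\;\iota_{z'-z}F_m(z+s(z'-z))\,\dd s\;.
$$
Let $Y=(\RM^{1+d})^*$ and $T=Y\otimes(\Lambda^2Y)^{\otimes j}$. For {\em constant} $2$-forms $F_m$, the expression
$$
c(b_0\otimes F_1\otimes\cdots\otimes F_j)\;=\;\Gamma(b_0,A^z_{F_1},\ldots,A^z_{F_j})
$$
is independent of $z$. By \eqref{eq-Weight} it defines a $T^*$-valued measure $c$ on $\RM^{1+d}$ with mass at most $C$ in every unit cube.

For $F_m=\dd a_m^{y,L}$ one has $|A^z_{F_m}(z')|\leq C|z'-z|L^{-2}$, and freezing $F_m$ at $z$ changes this potential by at most $C|z'-z|^2L^{-3}$. Furthermore, $a_0^{y,L}$ is of size $L^{-1}$ and meets $\Oo(L^{d+1})$ cubes. Thus \eqref{eq-Filter} and \eqref{eq-Weight} give
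\begin{equation}
\label{eq-Lead}
L^{2j-d}\,\omega\big(R(a^{y,L})\big)\;=\;c_{y,L}(a_0\otimes\dd a_1\otimes\cdots\otimes\dd a_j)+\Oo(L^{-1})\;,
\end{equation}
where $c_{y,L}(\Phi)=L^{-d-1}c\big(\Phi((\cdot-y)/L)\big)$ for $T$-valued test functions $\Phi$.

{\em Step 2: antisymmetry.} Choosing $a_0=\dd\lambda$ in \eqref{eq-Lead} shows
\begin{equation}
\label{eq-Ward}
c_{y,L}(\dd\lambda\otimes F_1\otimes\cdots\otimes F_j)\;=\;\Oo(L^{-1})
\end{equation}
for all test functions $\lambda$ and closed polynomial $2$-forms $F_m$. Let all $F_m$ be constant, and one of them of the form $\xi\wedge\eta$ with $\xi,\eta\in Y$. Let $\ell$ be the linear function with $\dd\ell=\xi$. Apply \eqref{eq-Ward} once with $\lambda$ replaced by $\ell\lambda$, and once with $\xi\wedge\eta$ replaced by the closed form $\ell\,\xi\wedge\eta$. The difference is
$$
c_{y,L}\big(\lambda\;\xi\otimes F_1\otimes\cdots\otimes(\xi\wedge\eta)\otimes\cdots\otimes F_j\big)\;=\;\Oo(L^{-1})\;.
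$$
The tensors occurring here span the kernel of the wedge product $T\to\Lambda^{2j+1}Y$. Indeed, a functional vanishing on them is a multilinear form in $2j+1$ arguments, numbered from $0$, which is odd under the transpositions $(0,2m-1)$ and $(2m-1,2m)$. These generate all permutations. Let $s_{y,L}$ be the composition of $c_{y,L}$ with a fixed right inverse of the wedge product. Then \eqref{eq-Lead} and \eqref{eq-Ward} become
\begin{equation}
\label{eq-Current}
L^{2j-d}\omega\big(R(a^{y,L})\big)=s_{y,L}(a_0\wedge\dd a_1\wedge\ldots\wedge\dd a_j)+\Oo(L^{-1})\;,\qquad s_{y,L}(\dd\beta)=\Oo(L^{-1})\;,
\end{equation}
the latter for all test forms $\beta$ of degree $2j$.

{\em Step 3: constancy.} Set $\bar s_{y,L}={\bf M}_n\,s_{y+n,L}$. We claim that for all test functions $\lambda$ and all $d+1$ directions $\mu$,
\begin{equation}
\label{eq-Div}
\bar s_{y,L}(\partial_\mu\lambda\;e_J)\;=\;\Oo(L^{-1})\;.
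\end{equation}
If $i$ is a spatial direction not in $J$, then $\bar s_{y,L}$ is invariant under shifting its argument by $1/L$ in direction $i$. Taylor's formula gives $\bar s_{y,L}(\partial_i\alpha)=\Oo(L^{-1})$ for every test form $\alpha$, and in particular \eqref{eq-Div} for $\mu=i$. If $\mu$ is the time direction or lies in $J$, use \eqref{eq-Current} with $\beta=\lambda\,\iota_\mu e_J$. The form $\dd\beta$ is $\partial_\mu\lambda\,e_J$ plus terms of the type $\partial_i\alpha$ just treated. This proves \eqref{eq-Div}.

Now consider $u(y,L)=\bar s_{y,L}(\varphi\,e_J)$. Its derivatives are
$$
\partial_{y_\mu}u=-L^{-1}\,\bar s_{y,L}(\partial_\mu\varphi\;e_J)\;,\qquad
\partial_Lu=-L^{-1}\sum_\mu\bar s_{y,L}\big(\partial_\mu(z_\mu\varphi)\,e_J\big)\;,
$$
and both are $\Oo(L^{-2})$ by \eqref{eq-Div}. Therefore $u(y,L)=\bar\sigma_J+\Oo(L^{-1})$ with a limit that does not depend on $y$. Together with \eqref{eq-Current} this is (i).

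For $J=\{1,\ldots,d\}$ the mean is trivial. For a periodic pair, $\sigma_J(x,L)$ is periodic in $x$, and changes by $\Oo(L^{-1})$ under a unit shift due to \eqref{eq-Current} and the bound on $c$. This gives (ii). Finally, every test function $\psi$ differs from $(\int\psi)\varphi$ by a divergence of test functions. So (iii) follows from \eqref{eq-Current} and \eqref{eq-Div}.
\hfill $\Box$

\section{Spectrum of an interface}
\label{sec-Spec}

An {\em insulator} is an interaction $H$ with a gapped ground state $\omega$ such that one of the following holds:
\begin{itemize}
\item[{\rm (a)}] Every limit of translates of $H$ has only one ground state.
\item[{\rm (b)}] $H$ and $\omega$ are invariant under a sublattice of finite index, and $H$ has no other ground state with this invariance.
\end{itemize}
Condition (a) allows disorder and holds for all gapped systems of independent fermions. Condition (b) allows topological order, since it tolerates further ground states containing anyons. Both express that the bulk is not at a point of phase coexistence. A limit of translates of an insulator is an insulator with the same Hall coefficients.

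\vspace{.15cm}

An {\em interface} between $H^+$ and $H^-$ with normal direction $i$ is any interaction $K$ whose terms agree with those of $H^\pm$ on the half-spaces $\{\pm x_i>r_1\}$, for some $r_1$. A boundary is the special case where $H^-$ consists of on-site terms. Then $V_b$ only contains commuting conserved charges, so that all $\sigma_J^-$ vanish.

\begin{theo}
\label{theo-Main}
Let $H^\pm$ be insulators with Hall coefficients $\sigma^+_J\not=\sigma^-_J$ for some $J$, and let $K$ be an interface between them with normal direction $i\in J$. Then every ground state $\omega$ of $K$ satisfies
$$
\Sigma(\omega)\;=\;[0,\infty)\;.
$$
\end{theo}

\noindent {\bf Proof.} Suppose that $\Ff(K,\Delta)\not=\emptyset$ for an open interval $\Delta\subset(0,\infty)$ of finite length $g$. As a closed face, this set contains a pure state $\omega$.

{\em Step 1: moving the gap to zero energy.} Let $x_l\to\infty$ be a sequence parallel to the interface along which the translates of $(K,\omega)$ converge to a pair $(K',\omega')$. We claim that
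\begin{equation}
\label{eq-Add}
\Sigma(\omega)+\Sigma(\omega')\;\subset\;\Sigma(\omega)\;.
\end{equation}
Let $E\in\Sigma(\omega)$, $e\in\Sigma(\omega')$ and $\delta>0$. Choose a neutral $A$ such that $A\Omega\not=0$ has spectral support within $\delta$ of $E$. Choose a local neutral $B$, and $f$ with $\hat f$ supported within $\delta$ of $e$, such that the l.h.s. of \eqref{eq-Face} for $B$ and the pair $(K',\omega')$ has a value $c_0>0$. Let $B_l$ be $\tau_f$, formed with $K$, applied to the translate of $B$ to $x_l$. This is a bounded central sequence with $\omega(B_l^*B_l)\to c_0$. As the representation is irreducible, $B_l^*B_l$ converges weakly to $c_0\one$, and so $\|B_lA\Omega\|^2\to c_0\|A\Omega\|^2>0$. The vector $B_lA\Omega\in\Hh^0_\omega$ has spectral support within $2\delta$ of $E+e$. This proves \eqref{eq-Add}.

If $\Sigma(\omega')$ contained some $e\in(0,g)$, all positive multiples of $e$ would lie in $\Sigma(\omega)$, and one of them is in $\Delta$. Hence $\Ff=\Ff(K',(0,g))$ is not empty. Note that $K'$ is an interface between limits of translates of $H^\pm$, which we again denote by $H^\pm$.

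{\em Step 2: a flat ground state.} Let $X$ be a selfadjoint finite sum of operators $\tau_f(A)$, formed with $K'$, where $A$ is local and neutral and $\supp(\hat f)\subset(-g,g)$. Set $u=e^{\imath X}$. For $\phi\in\Ff$, the operator $X$ maps $\Ker(H_\phi)\cap\Hh^0_\phi$ into the spectral subspace of $[0,g)$ in $\Hh^0_\phi$, that is, into itself. So does $u$. All unit vectors in this space define states in $\Ff$. Therefore $\Ff$ is invariant under $\phi\mapsto\phi(u^*\cdot u)$.

Let $\Lambda_r$ be the ball of radius $r$ around the origin. Choose $\phi_r$ in the compact convex set $\Ff$ such that its density matrix $\varrho$ on $\Lambda_r$ has maximal von Neumann entropy $S(\varrho)$. Let $\varrho'$ be the density matrix of $\phi_r(u^*\cdot u)$ on $\Lambda_r$. By \eqref{eq-LR}, $u$ is within $\Oo(r^{-\infty})$ of a unitary in $\Aa_{\Lambda_r}$. So $\varrho'$ is, up to $\Oo(r^{-\infty})$ in trace norm, unitarily equivalent to $\varrho$. The logarithm of the dimension is $\Oo(r^d)$, hence Fannes' inequality gives $S(\varrho')\geq S(\varrho)-o(1)$. By maximality and Pinsker's inequality,
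$$
S(\varrho)\;\geq\;S\big(\tfrac12(\varrho+\varrho')\big)\;\geq\;\tfrac12\big(S(\varrho)+S(\varrho')\big)+\tfrac18\|\varrho-\varrho'\|_1^2\;.
$$
Thus $\|\varrho-\varrho'\|_1\to0$. The states $\phi_r$ do not depend on $X$, so any limit point $\phi\in\Ff$ is invariant under all these unitaries. Replacing $X$ by $sX$ and differentiating gives $\phi([X,B])=0$ for all $B$. Taking linear combinations and limits shows that $(K',\phi)$ is $g$-flat.

{\em Step 3: comparison with the bulk.} Let $\sigma_J(x,L)$ refer to $(K',\phi)$. Let $\eta_L$ be the supremum, over $x$ and both signs, of the distance between $\sigma_J^\pm$ and the number \eqref{eq-Test} for the pair $(H^\pm,\omega^\pm)$. Then $\eta_L\to0$. Fix $L$ and a sign. We claim that there is a finite set $\Lambda\subset\ZM^d$ such that
\begin{equation}
\label{eq-Deep}
\Big|\frac1{|\Lambda|}\sum_{x'\in\Lambda}\sigma_J(x+x',L)\,-\,\sigma_J^\pm\Big|\;\leq\;\eta_L+\frac1L
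\end{equation}
for all $x$ with $\pm x_i$ sufficiently large. Indeed, for $\pm x_i\to\infty$ the translates of $(K',\phi)$ accumulate only at pairs $(H'',\phi'')$ in which $H''$ is a limit of translates of $H^\pm$ and $\phi''$ is a ground state of $H''$. In case (a), such a pair is a limit of translates of $(H^\pm,\omega^\pm)$ by uniqueness, so \eqref{eq-Deep} holds with $\Lambda=\{0\}$ by continuity. In case (b), $H''$ is one of finitely many translates of $H^\pm$. Average $\phi''$ over the periods lying in a large cube. Every limit point of such averages is a periodic ground state. So the averages converge to the corresponding translate of $\omega^\pm$, uniformly in $\phi''$ by compactness. Then \eqref{eq-Deep} holds with $\Lambda$ the set of periods in a sufficiently large cube.

As $i\in J$, the mean ${\bf M}_n$ only involves translations parallel to the interface, and can be applied to \eqref{eq-Deep}. Theorem~\ref{theo-CS}(i) for the flat pair $(K',\phi)$ gives $|\bar\sigma_J-\sigma^\pm_J|\leq\eta_L+C/L$ for both signs and all $L$. Hence $\sigma_J^+=\sigma_J^-$, a contradiction.
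\hfill $\Box$

\vspace{.15cm}

By compactness, the theorem also applies to finite samples, uniformly in the boundary conditions.

\begin{coro}
\label{coro-Finite}
Let $H$ be an insulator with $\sigma_J\not=0$ for some $J$. Fix an open interval $\Delta\subset(0,\infty)$ and the constants $M$, $r_0$, $r_1$. Consider any interaction on a cube which agrees with $H$ at distance greater than $r_1$ from the boundary, and let $E_0$ be its lowest eigenvalue. If the side of the cube exceeds a constant depending only on the fixed data, there is an eigenvalue in $E_0+\Delta$.
\end{coro}

\noindent {\bf Proof.} We may assume $\Delta$ bounded. Otherwise take growing cubes without such an eigenvalue. On all sites outside the cube put a neutral on-site term with a simple lowest eigenvalue and a gap larger than $\sup\Delta$. The resulting interactions have ground states with no spectrum in $\Delta$. Translate the center of a face with normal direction $i\in J$ to the origin and pass to a limit. This produces an interface contradicting Theorem~\ref{theo-Main}.
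\hfill $\Box$

\vspace{.15cm}

In particular, if the restrictions of an insulator to cubes have a uniform gap above their possibly degenerate lowest eigenvalue, all its Hall coefficients vanish. This applies to insulators made of commuting projections, and so gives a counterpart of \cite{KF,ZLB} in every dimension.

\begin{coro}
\label{coro-Band}
Let $H^\pm$ be the second quantizations of translation invariant one-particle Hamiltonians of finite range with a gap at $0$ and Fermi projections $P^\pm$. If $\Ch_J(P^+)\not=\Ch_J(P^-)$ for some $J\ni i$, then every ground state of every interacting interface with normal direction $i$ has spectrum $[0,\infty)$. Otherwise there is, after adding on-site bands, a non-interacting interface with a gapped ground state.
\end{coro}

\noindent {\bf Proof.} The first claim combines Theorem~\ref{theo-Main} with Proposition~\ref{prop-Free}. The second is standard $K$-theory. The Chern numbers separate the classes in $K^0(\TM^d)$, so $[P^+]-[P^-]$ is pulled back from the torus of momenta parallel to the interface. After adding filled and empty on-site bands, $h^+$ is therefore connected by a gapped path of finite range to $h^-\oplus h'$, where $h'$ is a stack of decoupled gapped layers. Running through this path slowly in $x_i$ preserves the gap, and the layers of $h'$ can then be replaced abruptly by on-site terms.
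\hfill $\Box$

\vspace{.15cm}

\noindent {\bf Example.} The bulk may be interacting as well. Add to a periodic band insulator a periodic interaction with a small coupling constant. By \cite{Has,DRS}, the ground state on a torus is unique with a gap uniform in the volume, and this remains true after adding a small multiple of any even periodic term of finite range. By exponential clustering \cite{HK}, the ground state energy per site has a bounded second derivative w.r.t. such a term, so its thermodynamic limit is differentiable. Periodic ground states minimize the energy per site, hence they all coincide and (b) holds. By uniqueness the ground state is continuous in the coupling constant, and by Theorem~\ref{theo-CS}(ii) so is $\sigma_J$. Thus Theorem~\ref{theo-Main} applies to the boundaries of weakly interacting band insulators with $\Ch_J(P)\not=0$, with no restriction on the coupling at the boundary.
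\hfill $\diamond$

\section{Anomaly of the boundary in even dimension}
\label{sec-Anom}

Let $d=2j$, let $(H^\pm,\omega^\pm)$ be gapped ground states with strong coefficients $\sigma^\pm$, and let $K$ be an interface with normal direction $d$. In this section $\omega$ is any state, not necessarily stationary, which approaches $\omega^\pm$ in the following sense: for all $N$ and $k$,
$$
|\omega(A)-\omega^\pm(A)|\;\leq\;C_{N,k}\,r^{-N}\|A\|\qquad\mbox{for $A$ supported in }\{\pm x_d\geq r,\;|x|\leq kr\}\;.
$$
The space-time of the interface is $\RM^{2j}$ with coordinates $(t,x_1,\ldots,x_{d-1})$. With $v$ from Proposition~\ref{prop-R}(iv), choose test functions $\chi_0,\chi_1$ of $x_d$ such that $\chi_0=1$ on $[-2v,2v]$ and $\chi_1=1$ within distance $2v$ of $\supp(\chi_0)$. For test $1$-forms $\beta_0,\ldots,\beta_j$ on $\RM^{2j}$ supported in $|t|\leq 1$, the boundary response at scale $L$ is
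$$
\Gamma_L^\partial(\beta_0,\ldots,\beta_j)\;=\;\omega\Big(R\big((\chi_0\beta_0)^{0,L},(\chi_1\beta_1)^{0,L},\ldots,(\chi_1\beta_j)^{0,L}\big)\Big)\;,
$$
where $R$ is formed with $K$. Call the tuple $\beta$ {\em separated} if the support of $\beta_0$ is disjoint from that of some other $\beta_m$. Terms of the response in which all points coincide do not contribute on such tuples.

\begin{theo}
\label{theo-Sum}
There are finitely many separated tuples $\beta^\alpha$, depending only on $d$, such that for all $K$ and $\omega$ as above
$$
\sum_\alpha\Gamma^\partial_L(\beta^\alpha)\;=\;\sigma^+-\sigma^-\,+\,\Oo(L^{-1})\;.
$$
\end{theo}

\noindent {\bf Proof.} Let us first derive two Ward identities. One has $\chi_1\dd\lambda=\dd(\chi_1\lambda)-\lambda\,\dd\chi_1$, and the last term is far from $\supp(\chi_0)$. By Proposition~\ref{prop-R}(ii) and (iv),
\begin{equation}
\label{eq-W1}
\Gamma^\partial_L(\beta_0,\ldots,\dd\lambda,\ldots,\beta_j)\;=\;\Oo(L^{-\infty})
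\end{equation}
if $\dd\lambda$ is not the first argument. In the first argument, $\chi_0\dd\lambda$ can be replaced by $-\lambda\,\dd\chi_0$, which consists of one piece deep inside each bulk. By Proposition~\ref{prop-R}(iv), these pieces may be evaluated with $(H^\pm,\omega^\pm)$. Theorem~\ref{theo-CS}(iii) and $\int_{\pm x_d>0}\dd\chi_0=\mp1$ give
\begin{equation}
\label{eq-W0}
\Gamma_L^\partial(\dd\lambda,\beta_1,\ldots,\beta_j)\;=\;(\sigma^+-\sigma^-)\int\lambda\;\dd\beta_1\wedge\ldots\wedge\dd\beta_j\;+\;\Oo(L^{-1})\;.
\end{equation}

Next write $\RM^{2j}$ as a product of $j$ planes. In the $m$th plane choose a test $1$-form $\gamma_m$, supported close to the origin, such that $\dd\gamma_m$ consists of two bumps with disjoint supports and integrals $\pm1$. Set $\beta_m=\psi\gamma_m$, where the cut-off $\psi$ equals $1$ near $\prod_m\supp(\gamma_m)$. Then $\bigcap_m\supp(\dd\beta_m)$ is contained in the $2^j$ disjoint products of the supports of the bumps. Let $\lambda$ be $1$ near the product of the positive bumps and $0$ near the others. The integral in \eqref{eq-W0} is then $1$, and near every point of $\supp(\dd\lambda)$ some $\dd\beta_m$ vanishes.

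Decompose $\dd\lambda=\sum_\alpha\beta_0^\alpha$ by a partition of unity, so finely that some $\beta_m$ is closed on a ball containing $\supp(\beta_0^\alpha)$. Subtracting the differential of a test function makes this $\beta_m$ vanish near $\supp(\beta^\alpha_0)$. Keeping the other forms unchanged, one obtains a separated tuple $\beta^\alpha$. The claim follows from \eqref{eq-W1} and \eqref{eq-W0}.
\hfill $\Box$

\vspace{.15cm}

Say that a multilinear form $\Gamma^\partial_\infty$ has {\em anomaly} $\kappa$ if it satisfies \eqref{eq-W1} and \eqref{eq-W0} without error terms and with $\kappa$ in place of $\sigma^+-\sigma^-$. For free Weyl fermions with charges $e_l$ and chiralities $s_l=\pm1$, the response of the covariant current is the standard example, with $\kappa=(2\pi)^{-j}\sum_ls_le_l^{j+1}$ for a suitable orientation \cite{BZ}.

\begin{coro}
\label{coro-NN}
If $\Gamma^\partial_L$ converges on separated tuples to a form with anomaly $\kappa$, then $\kappa=\sigma^+-\sigma^-$. In particular, $\kappa=0$ for every charge conserving interaction on $\ZM^{d-1}$, in any state.
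\end{coro}

\noindent {\bf Proof.} The second half of the last proof gives $\sum_\alpha\Gamma^\partial_\infty(\beta^\alpha)=\kappa$. A system on $\ZM^{d-1}$ is an interface between two on-site insulators.
\hfill $\Box$

\vspace{.15cm}

Let us stress that a separated tuple may still have two overlapping entries if $j\geq 2$. The hypothesis of Corollary~\ref{coro-NN} is hence stronger than convergence at pairwise distinct points.

\appendix

\section{Hall coefficients of independent fermions}

Let $h$ be a bounded one-particle Hamiltonian of finite range with $0\not\in{\rm spec}(h)$. Let $H$ be its second quantization, with terms on single sites and pairs of sites, and let $q_x$ be the particle number. The only ground state is the quasi-free state of $P=\chi(h<0)$, and it is gapped \cite{BR}. Limits of translates of $h$ have the same gap, so $H$ is an insulator of type (a).

\vspace{.15cm}

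For a covariant ergodic family of such Hamiltonians, the following is needed from Section~5.6 of \cite{PS}. The mean particle density is a smooth function of a small added constant magnetic field, and its mixed derivative w.r.t. the field components in the planes $(i_1,i_2),\ldots,(i_{2j-1},i_{2j})$ is $\pm(2\pi)^{-j}\Ch_J(P)$. The sign only depends on $J$ and on conventions.

\begin{proposi}
\label{prop-Free}
For a translation invariant $h$ one has $(2\pi)^j\sigma_J=\pm\Ch_J(P)$ for all $J$. For a covariant ergodic family in even dimension, this holds almost surely for $J=\{1,\ldots,d\}$.
\end{proposi}

\noindent {\bf Proof.} Let $h_\eps(t)$ be $h$ with the Peierls phases of $\sum_{m\geq1}\eps_ma_m^{0,L}$, with $a_m$ from \eqref{eq-Test}. Let $P_\eps(t)$ be the evolution of $P$ under $h_\eps(t)$. By definition,
$$
\sigma_J(0,L)\;=\;L^{2j-d-1}\int\sum_x\varphi(\tfrac tL,\tfrac xL)\;\partial_{\eps_1}\cdots\partial_{\eps_j}\Tr\,\langle x|P_\eps(t)|x\rangle\big|_{\eps=0}\;\dd t\;.
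$$
For $|\eps|\leq1$ the perturbation has norm $\Oo(L^{-1})$, so the gap stays open. It is a smooth function of $t/L$, which is constant near the times contributing to the integral. At those times the adiabatic theorem \cite{Nen} gives $\|P_\eps(t)-\chi(h_\eps(t)<0)\|=\Oo(L^{-\infty})$, uniformly in $\eps$. All $\eps$-derivatives of both projections are bounded uniformly in $L$. By interpolation the estimate therefore extends to the mixed derivative.

By the Riesz formula, the Taylor coefficients of $\chi(h_\eps(t)<0)$ are contour integrals of products of resolvents of $h$ and derivatives of $h_\eps$. The resolvents decay exponentially by the Combes-Thomas estimate. So the cut-off $\zeta$ can be replaced by $1$, again up to $\Oo(L^{-\infty})$. What remains is the derivative of the density at $x$ w.r.t. the constant magnetic fields $\eps_mL^{-2}$. Averaging over the family, the Streda formulas show that the mean of $\sigma_J(0,L)$ converges to $\pm(2\pi)^{-j}\Ch_J(P)$.

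In both cases of the proposition, $\sigma_J(0,L)$ converges to $\sigma_J$ uniformly over the family by Theorem~\ref{theo-CS}(ii). The limit is translation invariant, hence almost surely constant.
\hfill $\Box$

\vspace{.15cm}

By the index theorem \cite{PLB,PS} and Theorem~1 of \cite{CS}, the number $(2\pi)^{d/2}\sigma$ is thus, up to sign, the spectral flow of the monopole insertion. Whenever this spectral flow is non-zero, no charge conserving boundary interaction of finite range can open a gap in the many-body spectrum.

\end{document}
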